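\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ov}{\overline}
\newcommand{\hc}{\widehat{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Regulators of canonical extensions in families]{Torsion of regulators of canonical extensions: the case of a family of K\"ahler manifolds}
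\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Reznikov's theorem, and its version for canonical extensions due to Iyer and Simpson, to the total space of a $C^\infty$ family of quasi-projective or K\"ahler manifolds with a normal crossings divisor. The base is any real manifold with the homotopy type of a finite complex of dimension $q$. For a flat bundle with unipotent monodromy around the divisor, the Chern-Simons class $\hc_p$ of the canonical extension is torsion when $p\geq q+2$. It is killed by the integer $w_p(F)$ attached to the trace field $F$, and this integer is optimal. For representations in $SL_r(\Qb)$, the classifying map to $K$-theory vanishes on rational homology in degrees $>3q$, and this range is optimal for every $q$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of Chern, Cheeger and Simons \cite{CS} attaches to a flat complex vector bundle on a manifold $X$ secondary classes $\hc_p\in H^{2p-1}(X,\C/\Z)$. Their imaginary parts $\Vol_{2p-1}$ are Borel's volume regulators. On a complex manifold they lift the Chern classes in Deligne cohomology. Reznikov \cite{Re} settled a conjecture of Bloch by proving that they are torsion for $p\geq 2$ when $X$ is projective, or compact K\"ahler. He later considered open varieties \cite[\S 6.1]{Re2}.

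Iyer and Simpson \cite{IS1} considered a flat bundle on $X-D$ with unipotent monodromy around $D$, where $X$ is quasi-projective and $D$ is a smooth irreducible divisor. They extended the classes across $D$ and proved that the extended classes are torsion for $p\geq 2$. Esnault \cite{Es} gave an algebraic construction of extended classes. Recently Iyer and Simpson have treated two transversal components \cite{IS2}, and then any simple normal crossings divisor in a projective variety \cite{IS3}. The last paper also treats parabolic bundles, extends the theorem of Deligne and Sullivan \cite{DS}, and gives bounds for the torsion.

All these results assume that the whole of $X$ is algebraic or K\"ahler. We study the following question, whose second half is raised at the end of \cite{IS1}.

\begin{question}
Which of the classes remain torsion when $X$ is K\"ahler only along the fibres of a fibration? What is the best bound for their order?
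\end{question}

Here is the situation. Let $B$ be a connected smooth manifold with the homotopy type of a finite complex of dimension $\leq q$. Let $f:\ov X\to B$ be a proper submersion whose fibres are connected complex manifolds, and let $\ov D\subset\ov X$ be closed. We assume that every point has smooth coordinates $(z_1,\dots,z_n,s)$, with $s$ coming from $B$ and the $z_i$ holomorphic on the fibres, in which $\ov D=\{z_1\cdots z_k=0\}$. We also assume that the components of each divisor $\ov D_s$ are smooth. Write $\ov D=D\cup D_\infty$, where $D$ and $D_\infty$ are closed and are locally the unions of complementary sets of branches. Either may be empty. Put
$$X:=\ov X-D_\infty,\qquad U:=\ov X-\ov D.$$
By Ehresmann's argument, these spaces are simultaneously locally trivial over $B$. We write $D$ also for $D\cap X$.

Let $\rho:\pi_1(U)\to GL_r(\C)$ have unipotent monodromy around $D$. Let $L$ be the local system, $(E,\nabla)$ the flat bundle, and $\ov E$ its canonical extension to $X$ \cite{De}. We consider two hypotheses.
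\begin{itemize}
\item[(P)] Locally over $B$, there is a smooth embedding of $\ov X$ in ${\mathbb P}^N\times B$, over $B$, which is holomorphic on the fibres. The monodromy around $D_\infty$ is arbitrary.
\item[(K)] The fibres $\ov X_s$ are K\"ahler, and the monodromy around $D_\infty$ is quasi-unipotent.
\end{itemize}
We will define classes $\hc_p(\rho/X)\in H^{2p-1}(X,\C/\Z)$ and show that they are the Chern-Simons classes of a patched connection on $\ov E$, as in \cite{IS1}, \cite{IS3}.

For a finitely generated field $F\subset\C$, let $w_p(F)$ be the largest integer $m$ such that the exponent of $\Gal(F(\mu_m)/F)$ divides $p$. For example $w_2(\Q)=24$, and $w_p(\Q)=2$ for $p$ odd. Let $\chi:\mathrm{Aut}(\C)\to\widehat\Z^\times$ be the cyclotomic character.

\begin{theorem}\label{main}
Assume {\rm (P)} or {\rm (K)}, and let $F$ be the field generated by the traces of $\rho$. If $p\geq q+2$, then
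$$w_p(F)\,\hc_p(\rho/X)=0\quad\text{in }H^{2p-1}(X,\C/\Z),$$
and $\hc_p(\rho^\sigma/X)=\chi(\sigma)^p\,\hc_p(\rho/X)$ for every $\sigma\in\mathrm{Aut}(\C)$. If moreover the family is holomorphic, then $w_p(F)$ kills the $p$-th Chern class of $\ov E$ in the analytic Deligne cohomology of $X$.
\end{theorem}

When $\rho$ is defined over $\Qb$, the classes come from a map $\xi_\rho:X\to BGL(\Qb)^+$.

\begin{theorem}\label{homology}
Assume {\rm (P)} or {\rm (K)}, and suppose that $\rho$ takes values in $SL_r(\Qb)$. Then $\xi_\rho$ induces the zero map on $H_j(X,\Q)$ for all $j>3q$.
\end{theorem}

If $B$ is a point, Theorem \ref{main} contains the main theorems of \cite{IS1} and \cite{IS3}, extends them to K\"ahler manifolds, and bounds the order. A basic example with $q=1$ is the mapping torus of a monodromy transformation which fixes a local system on the fibre. Every hyperbolic $3$-manifold fibred over the circle is of this kind, and there $\hc_2$ is not torsion. So some loss of range is necessary when $q>0$.

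We show in \S\ref{optimal} that the integer $w_p(F)$ is optimal for every $F$ and $p\geq2$, and that the bound $3q$ is optimal for every $q$. The range $p\geq q+2$ is optimal for $q\leq1$. We have not been able to decide whether it is optimal for $q\geq2$.

The proof goes as follows. We replace $X$ by a simplicial variety made of affine spaces, on which $\ov E$ becomes algebraic. Models of this kind go back to \cite{DS} and to a letter of Deligne reproduced in \cite[\S3]{IS1}. Their Deligne-Beilinson cohomology is used in \cite{IS3}. Our model uses the logarithms of the local monodromies in place of filtrations, so that it depends algebraically on $\rho$.

Next we apply the circle action of Hitchin and Simpson \cite{Si2} on each fibre. A half turn carries $\rho$ to its conjugate dual $\rho^\dagger$, whose volume regulators are the opposites of those of $\rho$. The intermediate bundles are flat only along the fibres, so the usual rigidity theorem does not apply. The main step is Proposition \ref{rigidity}: such a deformation can be placed in algebraic parameter spaces of dimension $\leq q+1$, and therefore does not change $\hc_p$ for $p\geq q+2$. For related invariants of smooth families of flat connections on a fixed manifold, see \cite{Iy}.

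The passage from volumes to torsion, by Borel's theorem, is Reznikov's. The use of the Galois action to bound the order comes from the work of Grothendieck \cite{Gk} and Eckmann-Mislin \cite{EM} on topological Chern classes.

\section{Secondary classes on simplicial varieties}\label{secondary}

A {\em variety} will be a disjoint union, possibly infinite, of reduced separated schemes of finite type over $\C$. A simplicial variety $Z$ has Deligne-Beilinson cohomology groups, defined in the singular case by smooth proper hypercoverings \cite{Be}, \cite{Be2}, \cite{De2}. Identifying $\C/\Z(p)$ with $\C/\Z$ by dividing by $(2\pi i)^p$, we have a natural exact sequence
\begin{multline*}
H^{2p-1}(F^pR\Gamma(Z,\C))\to H^{2p-1}(Z,\C/\Z)\\
\to H^{2p}_\cD(Z,\Z(p))\to H^{2p}(F^pR\Gamma(Z,\C)).
\end{multline*}

Call $Z$ {\em $p$-small} if $F^pH^*(Y,\C)=0$ for each connected component $Y$ of each $Z_n$. The outer terms then vanish, by the spectral sequence of the simplicial object. The Hodge numbers of a variety of dimension $d$ lie in $[0,d]^2$ \cite[8.2.4]{De2}. Hence $Z$ is $p$-small as soon as each $Y$ is the product of an affine space with a variety of dimension $<p$.

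Let $B_\bullet GL_r$ be the nerve of the algebraic group $GL_r$. It carries Beilinson's universal Chern class in $H^{2p}_\cD(B_\bullet GL_r,\Z(p))$. If $Z$ is $p$-small and $u:Z\to B_\bullet GL_r$ is a morphism, the pullback of this class defines
$$\hc_p(u)\in H^{2p-1}(Z,\C/\Z)=\Hom(H_{2p-1}(Z,\Z),\C/\Z).$$
It is functorial for morphisms of $p$-small simplicial varieties. Taking for $Z$ the nerve $BGL_r(\C)^\delta$ of the discrete group gives the universal secondary class $\hc_p$. These universal classes are compatible as $r$ grows.

Call $Z$ {\em cellular} if all components of all $Z_n$ are affine spaces. Then $Z$ is $p$-small for all $p\geq1$, and has the homotopy type of its simplicial set of components. For cellular $Z$, let $u^\dagger$ be the complex conjugate morphism, defined on the conjugate simplicial variety, followed by $g\mapsto{}^tg^{-1}$. Conjugation changes $\hc_p$ into $(-1)^p\,\ov{\hc_p}$, the sign coming from $(2\pi i)^p$. Duality multiplies it by $(-1)^p$. Thus, on the common simplicial set of components,
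\begin{equation}\label{dagger}
\hc_p(u^\dagger)=\ov{\hc_p(u)}.
\end{equation}

An {\em algebraic category} is a category whose objects and morphisms form varieties, with regular structure maps. We use the same letter for such a category and for its nerve.

\section{An algebraic model of the canonical extension}\label{model}

A {\em pair} will mean either $(X,D)$ as in the introduction, or its pullback $(X_S,D_S)$ by a continuous map from a finite simplicial complex $S$ to $B$. The hypotheses (P) and (K) play no role before \S\ref{harmonic}.

\subsection{The category of charts}

A {\em chart} is an open set $V\cong\Delta^k\times V_0$, with $k\geq0$, $\Delta$ a disc and $V_0$ contractible, such that $D\cap V=\{z_1\cdots z_k=0\}$. The coordinates $z_i$ on $\Delta^k$ are required to be local equations for the branches of $D$, as in the introduction. Choose a basis $\cB$ of the topology consisting of charts, ordered by inclusion.

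The group $\Lambda_V:=\pi_1(V-D)$ is free abelian on the meridians $\gamma_1,\dots,\gamma_k$. For $x,y\in V-D$, the homotopy classes of paths from $x$ to $y$ in $V-D$ form a $\Lambda_V$-torsor. Let $A_V(x,y)$ be the induced torsor under $\Lambda_V\otimes{\mathbb G}_a$. It is an affine space over $\Q$, whose complex points are represented by pairs $(\alpha,\lambda)$ with $\alpha$ a path and $\lambda\in\Lambda_V\otimes\C$. Composition of paths and inclusions of charts induce regular maps between these spaces.

Choose points $x_V\in V-D$. Let $\cG$ be the algebraic category with set of objects $\cB$, and with morphisms
$$\cG(V,V'):=A_{V'}(x_V,x_{V'})\quad\text{for }V\subset V'.$$
Its nerve is cellular and defined over $\Q$, and its simplicial set of components is the nerve of $\cB$.

Let $\cU$ be the topological category with objects $\coprod_VV$ and morphisms $\coprod_{V\subset V'}V$. The maps
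$$X\longleftarrow|\cU|\longrightarrow|\cB|$$
are weak equivalences. For the second, this is because charts are contractible. For the first, it is because the charts containing a given point form a cofiltered poset \cite[Theorem A.3.1]{Lu}. So $\cG$ has the homotopy type of $X$.

The logarithm of the monodromy of $L$ extends linearly to commuting nilpotent operators $N_\lambda$, for $\lambda\in\Lambda_V\otimes\C$. Let $T_\alpha$ denote parallel transport, and choose a basis of each $L_{x_V}$. The formula
\begin{equation}\label{functor}
(\alpha,\lambda)\longmapsto\exp(N_\lambda)\,T_\alpha
\end{equation}
defines an algebraic functor $u_\rho:\cG\to GL_r$. We put
$$\hc_p(\rho/X):=\hc_p(u_\rho),\qquad \Vol_{2p-1}(\rho/X):=\mathrm{Im}\,\hc_p(\rho/X).$$

\begin{lemma}\label{functorial}
These classes are independent of the choices. They are compatible with pullback by maps $g:X'\to X$ between pairs such that $g(X'-D')\subset X-D$.
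\end{lemma}
\begin{proof}
Make arbitrary choices on $X$ and $X'$. Let $\cG''$ have as objects the pairs of charts $(V',V)$ with $g(V')\subset V$. When both members of one pair are contained in those of another, take the morphisms from $\cG'$. For $x\in X'$ the pairs with $x\in V'$ form a cofiltered poset, so $\cG''\to\cG'$ is a weak equivalence. Paths in $V-D$ from $g(x_{V'})$ to $x_V$ define an algebraic functor $\cG''\to\cG$ representing $g$. The two functors $\cG''\to GL_r$ are naturally isomorphic, hence simplicially homotopic, and give the same class. Independence of the choices is the case $g=\mathrm{id}$.
\end{proof}

\subsection{Compatibility with the Deligne Chern class}

Suppose that $X$ is a manifold. For $x\in V-D$, choose a path $\alpha$ from $x_V$ to $x$ in $V-D$, and put
$$a_V(x):=\Big(\alpha,\ -\sum_j\Big(\frac1{2\pi i}\int_\alpha\frac{dz_j}{z_j}\Big)\gamma_j\Big)\in A_V(x_V,x).$$
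This does not depend on $\alpha$. Under \eqref{functor} it carries the basis of $L_{x_V}$ to a frame $e_V$ of $E$ over $V-D$. By the definition of the canonical extension, $e_V$ is a frame of $\ov E$ over $V$.

For $V\subset V'$, the map $x\mapsto a_{V'}(x)^{-1}a_V(x)\in\cG(V,V')$ is given by logarithms of functions invertible on $V$. It therefore extends smoothly to $V$. We obtain a smooth functor $a:\cU\to\cG$, and $u_\rho\circ a$ is the cocycle of $\ov E$ in the frames $e_V$.

\begin{proposition}\label{deligne}
If $X$ is a complex manifold and $D$ is a divisor, then $\hc_p(\rho/X)$ maps to the $p$-th Chern class of $\ov E$ in analytic Deligne cohomology.
\end{proposition}
\begin{proof}
Use holomorphic charts, so that $a$ is holomorphic. On the smooth simplicial variety $\cG$, the class $\hc_p(u_\rho)$ maps by definition to the Chern class of $u_\rho$. Pass to analytic Deligne cohomology and pull back by $a$. The conclusion follows because $\cU\to X$ satisfies descent for sheaf cohomology.
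\end{proof}

\section{Comparison with the patched connection}

This section identifies our classes with those of Iyer and Simpson. Let $X$ be a manifold. Take $\cB$ so fine that, for each point, the union of the members of $\cB$ containing it lies in a single chart. Let $\nabla_V$ be the connection on $\ov E|_V$ for which $e_V$ is parallel. A locally finite partition of unity subordinate to $\cB$ gives
$$\nabla^\#:=\sum_V\zeta_V\nabla_V.$$
This is Deligne's patched connection, used in \cite{IS3}. If $V$ lies in a chart $W$, the matrix of $\nabla_V$ in the frame $e_W$ takes values in the span of the operators $N_\lambda$ of $W$. Hence the Chern forms of $\nabla^\#$ vanish.

When $D$ is smooth and $\cB$ is fine, $\nabla^\#$ equals $\nabla$ outside a small tube around $D$. On a larger tube it preserves the kernel filtration and induces the flat connection on the graded pieces. So its Chern-Simons class is the class of \cite{IS1}, by Lemma 4.2 there.

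Put $G=GL_r(\C)$. Let $\cC$ be the following algebraic category. Its objects are the connected unipotent algebraic subgroups $H\subset G$, taken as a discrete set. The variety of morphisms $H\to H'$ is the disjoint union of the cosets $H'g$ with $gHg^{-1}\subset H'$. The nerve is cellular, and the full subcategory on the trivial subgroup is $BG^\delta$.

\begin{lemma}\label{rbs}
The inclusion $BG^\delta\to\cC$ is an isomorphism on integral homology.
\end{lemma}
\begin{proof}
Replace $\cC$ by its category of components. The full subcategory on the unipotent radicals of parabolic subgroups is opposite to the category $\mathrm{RBS}(\C^r)$ of Clausen and Jansen. They prove that $BG^\delta\to|\mathrm{RBS}(\C^r)|$ is an integral homology isomorphism \cite[Theorem 1.3]{CJ}. We apply Quillen's Theorem A to the inclusion of this subcategory. The comma category under $H$ is equivalent to the poset $\mathrm{Fl}_H(M)$, with $M=\C^r$, of $H$-stable flags $0\subsetneq M_1\subsetneq\dots\subsetneq M_m=M$ on whose graded pieces $H$ acts trivially.

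We show that this poset is contractible by induction on $\dim M$; similar statements appear in \cite{IS3}. Send a flag to $M_1$, in the poset of nonzero subspaces of $M^H$. The latter has a greatest element, so it is contractible. For such a subspace $A$, inserting $A$ retracts the flags with $M_1\supset A$ onto those with $M_1=A$. These form $\mathrm{Fl}_H(M/A)$, or a point if $A=M$. A second application of Theorem A finishes the induction.
\end{proof}

\begin{proposition}
The class $\hc_p(\rho/X)$ is the Chern-Simons class of $(\ov E,\nabla^\#)$.
\end{proposition}
\begin{proof}
We use simplicial connections and their differential characters \cite{DHZ}. The universal bundle on $B_\bullet G$ has Dupont's connection $\sum t_j\nabla_j$, where $\nabla_j$ is the trivial connection attached to the $j$-th vertex. Its $p$-th Chern form lies in $F^p$, so its character gives a lift of $c_p$ to the analytic Deligne cohomology of $B_\bullet G$.

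Such a lift is unique. Indeed, Bott's calculation \cite{Bt} identifies $H^j(B_\bullet G,\Omega^i)$ with the holomorphic group cohomology $H^{j-i}(G,S^i{\mathfrak g}^*)$. This vanishes for $j\neq i$, by averaging over the unitary group, so $H^{2p-1}(B_\bullet G,\Omega^{<p})=0$. The lift is therefore the image of Beilinson's class. On $BG^\delta$, analytic Deligne cohomology is just $H^{2p-1}(BG^\delta,\C/\Z)$. Thus the Chern-Simons class equals $\hc_p$ there.

Now pull back Dupont's connection to $\cC$. On a component indexed by $H_0\to\dots\to H_n$, its matrix in the last frame takes values in the Lie algebra of $H_n$. Its Chern forms vanish, so it has a Chern-Simons class in $H^{2p-1}(\cC,\C/\Z)$. By Lemma \ref{rbs}, this is the class $\hc_p$ of $\cC\to B_\bullet G$.

The functor $u_\rho$ factors through $\cC$, sending $V$ to the group of all $\exp N_\lambda$. Hence on $\cU$ the class $\hc_p(\rho/X)$ is the Chern-Simons class of $\sum t_j\nabla_{V_j}$. Join this connection to the pullback of $\nabla^\#$ by a straight line. Locally, all connections on the line have strictly triangular matrices in one frame. The transgression form therefore vanishes, and the two classes agree.
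\end{proof}

\section{Rigidity along the fibres}

In this section $(X,D)$ is a pair, locally trivial over a finite simplicial complex $S$. The fibres $U_s$ of $U=X-D$ are assumed connected, with finitely generated fundamental group. We will apply this to $X_S\to S$, and also to the map from $X$ to a point.

Let $L_0,L_1$ be local systems on $U$, unipotent around $D$. A {\em fibrewise homotopy} between them is a vector bundle on $U\times[0,1]$ with an atlas of continuous frames whose transition matrices are locally constant on each $U_s\times\{t\}$. The resulting local systems $L_{s,t}$ must be unipotent around $D$. The restrictions to $t=0,1$ must be isomorphic to the bundles of $L_0,L_1$, by continuous isomorphisms which are horizontal on the fibres. No connection in the direction of $S$ is given.

\begin{proposition}\label{rigidity}
If $L_0$ and $L_1$ are fibrewise homotopic and $p\geq\dim S+2$, then $\hc_p(L_0/X)=\hc_p(L_1/X)$.
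\end{proposition}
\begin{proof}
{\em Step 1: parameter spaces.} For a simplex $\tau$ let $O_\tau$ be its open star. Let $S_\tau\subset O_\tau$ be the set where the barycentric coordinates of all vertices of $\tau$ are maximal among the barycentric coordinates. Both sets are contractible, and $S_\tau$ is a compact polyhedron. Let $U_\tau$ be the part of $U$ over $O_\tau$. It is homotopy equivalent to each of its fibres. For each vertex $v$ choose a section $y_v:O_v\to U$.

Let $R_\tau$ be the set of isomorphism classes of rank $r$ local systems on $U_\tau$, unipotent around $D$, with a flat frame along $y_v|_{O_\tau}$ for each $v\in\tau$. It is an affine variety: the product of $GL_r^{\dim\tau}$ with a closed subvariety of $\Hom(\pi_1(U_\tau),GL_r)$. For $\tau'\subset\tau$, extending to $U_{\tau'}$ and forgetting frames gives compatible regular maps $R_\tau\to R_{\tau'}$.

Choose a continuous frame of the homotopy along $y_v(O_v)\times[0,1]$ which is flat for $L_0$ at $t=0$ and flat for $L_1$ at $t=1$. This is possible since $O_v$ is contractible and $GL_r(\C)$ is connected. The framed local systems $L_{s,t}$ give continuous maps
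$$\varphi_\tau:S_\tau\times[0,1]\to R_\tau.$$
They are compatible with the maps $R_\tau\to R_{\tau'}$, and constant on $S_\tau\times\{0\}$ and on $S_\tau\times\{1\}$.

{\em Step 2: cutting down the dimension.} We may take the $\varphi_\tau$ semialgebraic, keeping their compatibility and their values at $t=0,1$. To see this, recall that a continuous map from a compact polyhedron to a semialgebraic set, which is semialgebraic on a subpolyhedron $A$, is homotopic relative to $A$ to a semialgebraic map \cite[Ch.~III, \S4]{DK}. Argue by decreasing induction on $\dim\tau$. The homotopies already chosen for larger simplices project to a homotopy of $\varphi_\tau$ on
$$A=(S_\tau\times\{0,1\})\cup\bigcup_{\tau''\supsetneq\tau}S_{\tau''}\times[0,1].$$
Extend it to $S_\tau\times[0,1]$, and then apply the quoted result relative to $A$.

Let $R'_\tau\subset R_\tau$ be the complex Zariski closure of the image of $\varphi_\tau$. A semialgebraic subset of $\C^m=\R^{2m}$ of dimension $d$ lies in a real algebraic set of dimension $d$. Complexifying that set and applying $(x,y)\mapsto x+iy$, we see that it lies in a complex subvariety of dimension $\leq d$. Consequently
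\begin{equation}\label{dimension}
\dim_\C R'_\tau\leq\dim S+1<p.
\end{equation}
The map $R_\tau\to R_{\tau'}$ sends $R'_\tau$ into $R'_{\tau'}$.

{\em Step 3: the class of the family.} Use only charts lying over some $O_v$. Let $\tau(V)$ be the simplex of all $v$ such that $V$ lies over $O_v$. Then $V\subset V'$ implies $\tau(V)\supset\tau(V')$. Form the algebraic category $\cZ$ with objects and morphisms
$$\coprod_VR'_{\tau(V)},\qquad\coprod_{V\subset V'}R'_{\tau(V)}\times\cG(V,V').$$
The target map uses $R'_{\tau(V)}\to R'_{\tau(V')}$.

For each $V$ choose a path in $U_{\tau(V)}$ from one of the sections $y_v$, $v\in\tau(V)$, to $x_V$. Each point of $R_{\tau(V)}$ then determines a local system with a basis at $x_V$. Formula \eqref{functor} defines a functor $u:\cZ\to GL_r$. It is algebraic, because the logarithms and exponentials involved are polynomials. By \eqref{dimension} the nerve of $\cZ$ is $p$-small, so $\hc_p(u)\in H^{2p-1}(\cZ,\C/\Z)$ is defined.

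The constant values of the $\varphi_\tau$ at $t=0,1$ define algebraic functors $j_0,j_1:\cG\to\cZ$, and $j_i^*\hc_p(u)=\hc_p(L_i/X)$. Let $\cT$ be the topological category defined like $\cZ$, with $S_\tau$ in place of $R'_\tau$. The projection $\pi:\cT\to\cG$ is a homotopy equivalence in each simplicial degree. The $\varphi_\tau$ give a homotopy from $j_0\pi$ to $j_1\pi$. Hence $j_0^*=j_1^*$ on cohomology with coefficients in $\C/\Z$.
\end{proof}

\begin{corollary}\label{constant}
For $p\geq2$, the class $\hc_p(\rho/X)$ is constant on each connected component of the variety of representations unipotent around $D$. It depends only on the semisimplification of $\rho$.
\end{corollary}
\begin{proof}
Take $S$ to be a point. The semisimplification is a limit of conjugates of $\rho$.
\end{proof}

\section{The classifying map in $K$-theory}

\subsection{Construction}

Let ${\mathbb A}^\bullet$ be the cosimplicial scheme over $\Qb$ of algebraic simplices $\{t_0+\dots+t_m=1\}$. We use homotopy invariance of $K$-theory in Gersten's form \cite[IV.11.8]{We}: the natural map from $BGL(\Qb)^+$ to the classifying space of the simplicial group $GL(\Qb[{\mathbb A}^\bullet])$ is a homotopy equivalence.

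\begin{proposition}\label{classifying}
If $\rho$ is defined over $\Qb$, there is a map $\xi_\rho:X\to BGL(\Qb)^+$, natural up to homotopy in the pair, such that
$$\hc_p(\rho^\sigma/X)(z)=\hc_p(\sigma\,\xi_{\rho*}z)$$
for all $z\in H_{2p-1}(X,\Z)$ and $\sigma\in\Gal(\Qb/\Q)$. If $D$ is empty, it is the usual classifying map.
\end{proposition}
\begin{proof}
For a variety $Y$ over $\Qb$, define a simplicial variety $W(Y)$ as follows. In degree $j$, take one copy of ${\mathbb A}^{m_0}$ for each chain
$${\mathbb A}^{m_0}\to\dots\to{\mathbb A}^{m_j}\to Y,$$
where the last arrow is a $\Qb$-morphism and the others are cosimplicial operators. Then $W(Y)$ is cellular, maps to $Y$, and contains the discrete set $Y(\Qb)$. Its simplicial set of components is the nerve of the category of simplices of $\Hom({\mathbb A}^\bullet,Y)$, so it has the homotopy type of $\Hom({\mathbb A}^\bullet,Y)$. This is contractible when $Y$ is an affine space. For a simplicial variety, apply $W$ in each degree and take the diagonal.

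It follows that $W(\cG)\to\cG$ is a weak equivalence, and that the union of the $W(B_\bullet GL_r)$ is a model of $BGL(\Qb)^+$. Define $\xi_\rho$ to be $W(u_\rho)$. It is natural by the proof of Lemma \ref{functorial}.

Extend scalars by $\sigma:\Qb\to\C$; this does not change the sets of components. The morphisms $W(B_\bullet GL_r)\to B_\bullet GL_r$ then have classes $\hc_p$, compatible in $r$. They restrict to $\sigma^*\hc_p$ on the discrete groups $GL_r(\Qb)$, and pull back to $\hc_p(\rho^\sigma/X)$ on $W(\cG)$. The formula follows, since the plus construction preserves homology.
\end{proof}

\subsection{Borel's theorem and the Galois action}

The homology of $GL(\Qb)$ is a ring under block sum. We use the following known facts.
\begin{itemize}
\item[(a)] By Milnor-Moore, $H_*(GL(\Qb),\Q)$ is the free graded commutative algebra on the primitive classes $K_j(\Qb)\otimes\Q$, $j\geq1$.
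\item[(b)] The groups $K_j(\Qb)$, $j\geq1$, are divisible (Suslin; see \cite[VI.1.6]{We}).
\item[(c)] The groups $K_{2j}(\Qb)$, $j\geq1$, are torsion. For $p\geq2$, an element $x\in K_{2p-1}(\Qb)$ is torsion if $\mathrm{Im}\,\hc_p(\sigma x)=0$ for all $\sigma$. This is Borel's theorem \cite{Bo}, with the comparison of the regulators of Borel and Beilinson \cite{Bu}.
\item[(d)] In $H^{2p}(GL(\Qb),\Z/m)$ we have $\sigma^*c_p=\chi(\sigma)^pc_p$, since these classes are the \'etale Chern classes with coefficients in $\mu_m^{\otimes p}$ \cite{Gk}.
\end{itemize}

\begin{lemma}\label{borel}
Let $p\geq2$ and $z\in H_{2p-1}(GL(\Qb),\Z)$. Suppose that $\mathrm{Im}\,\hc_p(\sigma z)=0$ for all $\sigma\in\Gal(\Qb/\Q)$. Then $z$ is decomposable in rational homology, $\hc_p(z)$ lies in $\Q/\Z$, and $\hc_p(\sigma z)=\chi(\sigma)^p\hc_p(z)$.
\end{lemma}
\begin{proof}
First, $\hc_p$ vanishes on products of two classes of positive degree. Indeed, by the Whitney formula its pullback under block sum is $\hc_p\times1+1\times\hc_p$ plus terms $\pm\hc_i\times c_{p-i}$ with $0<i<p$. The integral class $c_{p-i}$ is, up to sign, the Bockstein of $\hc_{p-i}$. So it vanishes on integral homology.

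By (a) and (b), the Hurewicz images of the $K$-groups and their products generate, in each positive degree, a divisible subgroup with torsion quotient. Hence $z=x+z'+z''$, where $x$ comes from $K_{2p-1}(\Qb)$, $z'$ is a sum of products, and $z''$ is torsion. By the first paragraph and (c), $x$ is torsion too. This proves the first two claims, and reduces the third to the case where $z$ is torsion.

Then $z$ is the Bockstein of some $y\in H_{2p}(GL(\Qb),\Z/m)$. Up to a universal sign, $\hc_p(\sigma z)=\langle c_p,\sigma y\rangle/m$. Now apply (d).
\end{proof}

\section{Harmonic metrics in a family}\label{harmonic}

A hermitian metric $h$ on a flat bundle gives a decomposition $\nabla=\nabla_h+\psi$, with $\nabla_h$ unitary and $\psi$ self-adjoint. In a flat frame, $dh=-2h\psi$. The energy is $\int|\psi|^2$, and its critical points are the harmonic metrics. On a complex manifold write $\psi=\theta+\theta^*$, with $\theta$ of type $(1,0)$. The metric is {\em pluriharmonic} if $\ov\partial\theta=0$ and $\theta\wedge\theta=0$. In that case all the connections
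$$\nabla_\lambda:=\nabla_h+\lambda\theta+\lambda^{-1}\theta^*,\qquad\lambda\in\C^*,$$
are flat \cite{Si2}. We return to the situation of the introduction.

\begin{proposition}\label{metrics}
Assume {\rm (P)} or {\rm (K)}, and suppose that $L$ is semisimple on the fibres $U_s$. Then $E$ has a continuous metric $h$ such that:
\begin{itemize}
\item[(i)] $h$ is smooth and pluriharmonic on each fibre;
\item[(ii)] the fibrewise form $\psi$ is continuous on $U$;
\item[(iii)] for each component of $D_s$, the energy is finite on some small punctured disc transversal to it at a smooth point of $\ov D_s$.
\end{itemize}
\end{proposition}

On a single fibre, existence is due to Corlette \cite{Co}, Jost-Zuo \cite{JZ} and Mochizuki \cite{Mo}; see also \cite{BBT}. Since we need continuity in $s$, we give the argument.

\subsection{Preliminaries}

In each of the two cases we will single out a metric on every irreducible local system on $U_s$ under consideration, unique up to a scalar. Taking direct sums gives a form $\psi$ which does not depend on the decomposition into irreducibles. The equation $dh=-2h\psi$ along the fibres is linear in $h$, so its solutions can be glued by a partition of unity on $B$. It therefore suffices to work over a small ball in $B$, with $L$ irreducible. We fix the scalar by prescribing $\det h$ along a section.

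\begin{lemma}\label{compact}
Let $L$ be an irreducible local system on a connected manifold. Let $g_j$ be Riemannian metrics converging to $g$ in $C^\infty_{\rm loc}$. Let $h_j$ be $g_j$-harmonic metrics, defined on an exhausting sequence of open sets, whose energies on each compact set are bounded. Then, after rescaling by constants, a subsequence converges in $C^\infty_{\rm loc}$ to a $g$-harmonic metric.
\end{lemma}
\begin{proof}
The space of hermitian metrics has nonpositive curvature. So the Bochner inequality and the mean value inequality bound $|\psi_j|$ on compact sets. Each monodromy operator at a base point $y$ then has bounded norm for $h_j(y)$. By Burnside's theorem these operators span $\mathrm{End}(L_y)$. Hence $h_j(y)$ stays in a compact set modulo scalars. After rescaling we have local $C^1$ bounds, and elliptic regularity gives the rest.
\end{proof}

We also use the standard identity for two metrics. Let $h_2$ be harmonic, and put $\kappa=h_1^{-1}h_2$ and $A_i=h_i^{-1}dh_i$ in a flat frame. Then $d\kappa=\kappa A_2-A_1\kappa$ and $\mathrm{div}A_2=0$. Differentiating $d\tr\kappa=\tr(\kappa(A_2-A_1))$ gives
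\begin{equation}\label{donaldson}
\begin{gathered}
\Delta\tr\kappa=|(\nabla\kappa)\kappa^{-1/2}|^2-\tr(\kappa\,\mathrm{div}A_1),\\
|d\tr\kappa|^2\leq\tr\kappa\cdot|(\nabla\kappa)\kappa^{-1/2}|^2.
\end{gathered}
\end{equation}
Here $\Delta=\mathrm{div}\,\mathrm{grad}$, the norms are those of $h_1$, and the second line is Cauchy-Schwarz.

\subsection{Proof of Proposition \ref{metrics} in the K\"ahler case}

By Kodaira and Spencer \cite[Theorem 15]{KS}, the fibres over a small ball have a smooth family of K\"ahler metrics. The construction of Cornalba and Griffiths \cite{CG} turns it into a smooth family of complete K\"ahler metrics $g_s$ of finite volume on $U_s$. Cover $\ov X$, over a smaller closed ball, by finitely many coordinate neighbourhoods. Write $z_j=\exp2\pi i(x_j+iy_j)$ for $j\leq k$, where we may assume $y_j\geq2$. Uniformly in $s$, the metric $g_s$ is equivalent to
$$\sum_{j\leq k}\frac{dx_j^2+dy_j^2}{y_j^2}+\sum_{j>k}|dz_j|^2.$$

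{\em A uniform energy bound.} In such a neighbourhood, write the monodromy for $x_j\mapsto x_j+1$ as $Q_j\exp N_j$, with $Q_j$ of finite order and $N_j$ nilpotent. All these operators commute. Choose a hermitian norm on the multivalued flat sections which is invariant under the $Q_j$, and put
$$h(v,v):=\sum_{a\in{\mathbb N}^k}y^{2a}\,\Big|N^a\exp\Big(\sum x_jN_j\Big)v\Big|^2.$$
The sum is finite and defines a single-valued metric. We have $|y_jN_j|_h\leq1$ in operator norm, and $0\leq y_j\partial h/\partial y_j\leq2rh$. So its energy density is bounded.

In a flat frame on a polysector, this metric and its inverse are bounded by powers of $\prod y_j$. After shrinking the neighbourhoods, any two of the local metrics are therefore at distance $O(1+\sum\log y_j)$. Glue them by successive geodesic interpolations, with cutoff functions smooth on $\ov X$. By nonpositive curvature, the result has $|\psi|=O(1+\sum\log y_j)$. Its energy is thus at most a constant $C$ independent of $s$.

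{\em Existence.} Solve the Dirichlet problem with these boundary values on an exhaustion of $U_s$, as in \cite{Co}. The solutions minimize energy, so Lemma \ref{compact} gives a harmonic metric $h_s$ of energy $\leq C$. For $n=1$ it is pluriharmonic. For $n\geq2$, the Siu-Sampson identity reads
$$d\big(\tr(\ov\partial\theta\wedge\theta^*)\wedge\omega^{n-2}\big)=\pm\big(b_1|\ov\partial\theta|^2+b_2|\theta\wedge\theta|^2\big)\,\omega^n,$$
where $\omega$ is the K\"ahler form of $g_s$ and $b_1,b_2>0$. By completeness there are exhausting cutoff functions $\phi$ with $|d\phi|\leq\epsilon$. Multiply by $\phi^2$, integrate by parts and use Cauchy-Schwarz. This gives $\int\phi^2(|\ov\partial\theta|^2+|\theta\wedge\theta|^2)=O(\epsilon^2)$, which proves (i). Fubini's theorem gives (iii).

{\em Uniqueness.} Let $h_1,h_2$ be harmonic of finite energy, and put $\ell=\log(1+\tr\kappa)$. By \eqref{donaldson},
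$$\Delta\ell\geq(1+\tr\kappa)^{-2}\,|(\nabla\kappa)\kappa^{-1/2}|^2.$$
Also $|d\ell|=O(|\psi_1|+|\psi_2|)$, which is integrable since the volume is finite. Integrating against the cutoff functions shows that $\nabla\kappa=0$. So $\kappa$ is a scalar.

{\em Continuity.} Trivialize $U$ over the ball, and let $s_j\to s$. By Lemma \ref{compact}, each subsequence of the normalized $h_{s_j}$ has a further subsequence converging in $C^\infty_{\rm loc}$. The limit is harmonic of energy $\leq C$, so it is $h_s$. This proves (ii) and the continuity of $h$. \qed

\subsection{Proof of Proposition \ref{metrics} in the projective case}

By \cite[Theorem 1.1]{Mo}, an irreducible local system on $U_s$ has a tame pure imaginary pluriharmonic metric $h_s$, unique up to a scalar. Its restriction to a curve transversal to $\ov D_s$ is again tame and pure imaginary. We use two properties of such a metric on a punctured disc \cite[\S2 and the table on p.~720]{Si}. First, flat sections of $L$ and of its dual have norm $O(|z|^{-\epsilon})$ on sectors, for every $\epsilon>0$. Second, if the monodromy is unipotent then the residue of $\theta$ is nilpotent, and $|\theta|=O(|z|^{-1}|\log|z||^{-1})$. The second property gives (iii). It remains to prove continuity.

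{\em Curves.} Suppose $n=1$, and let $s_j\to s_0$. Trivialize the family so as to preserve the coordinate $z$ near each puncture. We get a fixed compact surface with conformal metrics $g_j\to g_0$, which we take to agree near the punctures. Put $\kappa_j=h_{s_0}^{-1}h_{s_j}$. In \eqref{donaldson} for $g_j$, the term $\mathrm{div}A_1$ vanishes near the punctures and has norm at most $\epsilon_j$, where $\epsilon_j\to0$.

Near a puncture $\log\tr\kappa_j$ is subharmonic. For every $\epsilon>0$ it is bounded above by $\epsilon|\log|z||$ plus a constant. By the maximum principle it is bounded above. Rescale so that $\sup\tr\kappa_j=1$. Bounded subharmonic functions extend across points, so
$$\Delta\tr\kappa_j\geq|\nabla\kappa_j|^2-\epsilon_j\tr\kappa_j$$
holds in the sense of distributions on the compact surface. Integration shows that $\nabla\kappa_j\to0$ in $L^2$. The mean value inequality shows that $\int\tr\kappa_j$ is bounded away from zero. So a subsequence of $\kappa_j$ converges almost everywhere to a nonzero flat endomorphism, which is a positive scalar.

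The same argument for the dual local system applies to $\kappa_j^{-1}/\sup\tr\kappa_j^{-1}$. Comparing the two limits, we see that $\sup\tr\kappa_j^{-1}$ is bounded along a further subsequence. Along it, the $h_{s_j}$ are uniformly equivalent to $h_{s_0}$ and have locally bounded energy. Lemma \ref{compact} now gives a subsequence converging in $C^\infty_{\rm loc}$ to a multiple of $h_{s_0}$. As the sequence $s_j$ was arbitrary, continuity follows.

{\em Higher dimension.} Let $x_0\in U_{s_0}$. A general linear subspace of codimension $n-1$ through $x_0$ cuts out a smooth curve transversal to $\ov D_{s_0}$. By the Zariski-Lefschetz theorem, $L$ stays irreducible on its open part. Choose $n$ such curves whose tangent lines span the tangent space of the fibre at $x_0$.

Moving the linear subspaces gives $n$ smooth families of such curves, parametrized by the points $x\in U$ near $x_0$. The curves with parameter $x$ lie in the fibre of $x$ and pass through $x$. Apply the case $n=1$ to these families. It shows that $\psi(x)$ on each of the $n$ tangent lines, and $h(x)$ modulo scalars, depend continuously on $x$. This proves (ii). The normalized metric is continuous along the chosen section, and then everywhere by the equation $dh=-2h\psi$. \qed

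\subsection{Vanishing of the volume regulators}

\begin{lemma}\label{unipotent}
Suppose that a flat bundle on a punctured disc has unipotent monodromy and a harmonic metric of finite energy. Then $\nabla_\lambda$ has unipotent monodromy for every $\lambda\in\C^*$.
\end{lemma}
\begin{proof}
Since the energy is finite, there are circles $C_j$ around the puncture with $\delta_j:=\int_{C_j}|\theta|\to0$. The transport of $\nabla_\lambda$ around $C_j$ and its inverse have norm at most $\exp((|\lambda|+|\lambda|^{-1})\delta_j)$. So all eigenvalues of the monodromy have modulus one. The coefficients of its characteristic polynomial are then bounded holomorphic functions of $\lambda\in\C^*$. They are constant, and equal to their values at $\lambda=1$.
\end{proof}

\begin{corollary}\label{volume}
Assume {\rm (P)} or {\rm (K)}. Let $S\to B$ be a continuous map from a finite simplicial complex, and let $p\geq\dim S+2$. Then $\Vol_{2p-1}(\rho/X_S)=0$.
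\end{corollary}
\begin{proof}
By Corollary \ref{constant} and Lemma \ref{functorial}, we may assume $\rho$ semisimple. The image of $\pi_1(U_s)$ is normal in $\pi_1(U)$, so $L$ is semisimple on the fibres by Clifford's theorem. Take the metric of Proposition \ref{metrics}, and consider the fibrewise flat connections $\nabla_\lambda$ for $\lambda=e^{\pi it}$, $0\leq t\leq1$.

Their parallel transport is continuous in $(s,t)$, because $\psi$ is continuous. They are unipotent around $D$ by Lemma \ref{unipotent}. The metric $h$ identifies $\nabla_{-1}=\nabla_h-\psi$ with the conjugate dual of $\nabla$ along the fibres. Pulling back to $S$, we obtain a fibrewise homotopy from $\rho$ to $\rho^\dagger={}^t\ov\rho^{\,-1}$. By Proposition \ref{rigidity} and \eqref{dagger}, the class $\hc_p(\rho/X_S)$ equals its complex conjugate.
\end{proof}

\section{Reznikov's theorem for families}

Choose a homotopy equivalence $S\to B$, with $S$ a finite simplicial complex of dimension $\leq q$. Then $X_S\to X$ is a homotopy equivalence.

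\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be the variety of representations of $\pi_1(U)$ which are unipotent around $D$. In case (K), require also that the $m$-th powers of the monodromies around $D_\infty$ be unipotent, with $m$ chosen so that $\rho\in R$. The variety $R$ is defined over $\Q$. So the connected component of $\rho$ contains a point $\rho_0$ defined over $\Qb$. For each $\sigma\in\mathrm{Aut}(\C)$, the points $\rho^\sigma$ and $\rho_0^\sigma$ lie in the same component. They have the same classes by Corollary \ref{constant}.

Let $z\in H_{2p-1}(X,\Z)$. Corollary \ref{volume} applies to every $\rho_0^\sigma$. By Proposition \ref{classifying}, the class $\xi_{\rho_0*}z$ therefore satisfies the hypothesis of Lemma \ref{borel}. We conclude that $\hc_p(\rho/X)(z)\in\Q/\Z$, and that
$$\hc_p(\rho^\sigma/X)(z)=\chi(\sigma)^p\,\hc_p(\rho/X)(z).$$

If $\sigma$ fixes $F$, then $\rho^\sigma$ and $\rho$ have the same character. They have the same semisimplification, and so the same classes. Hence $\hc_p(\rho/X)(z)$ is fixed by $\chi(\sigma)^p$ for all $\sigma\in\mathrm{Aut}(\C/F)$. The elements of $\Q/\Z$ with this property form the cyclic group of order $w_p(F)$. A cohomology class with coefficients in $\C/\Z$ is determined by its values on integral homology, so $w_p(F)\,\hc_p(\rho/X)=0$. The last assertion follows from Proposition \ref{deligne}.
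\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
A linear form on $K_{2p-1}(\Qb)\otimes\Q$, extended by zero on decomposables, defines a class $b\in H^{2p-1}(GL(\Qb),\Q)$. By (a) and (c), the rational homology is an exterior algebra on primitive generators. So products of such classes $b$ detect every nonzero homology class.

If $p=1$ then $\xi_\rho^*b=0$, because $\det\rho=1$. Let $p\geq2$, and apply Corollary \ref{volume} to the $(p-2)$-skeleton of $S$ and to all conjugates of $\rho$. By Proposition \ref{classifying} and Lemma \ref{borel}, the class $\xi_\rho^*b$ vanishes over that skeleton. This says that it lies in step $p-1$ of the Serre filtration of $H^*(X_S,\Q)$.

The Serre filtration is multiplicative, and its step $q+1$ is zero. Consider a product of total degree $j=\sum(2p_i-1)$, with all $p_i\geq2$. It pulls back into step $\sum(p_i-1)$, and this number is at least $j/3$. So the pullback vanishes when $j>3q$.
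\end{proof}

\section{Optimality of the bounds}\label{optimal}

In the following examples $\ov D$ is empty.

\begin{proposition}
For every $q\geq1$ there is a family of products of curves over $(S^1)^q$, with a representation $\rho$ in $SL_{2q}(\Qb)$, such that $\xi_\rho$ is nonzero on $H_{3q}(X,\Q)$. For $q=1$, the class $\hc_2(\rho/X)$ is not torsion.
\end{proposition}
\begin{proof}
Choose distinct imaginary quadratic fields $F_1,\dots,F_q$. A quaternion division algebra over $F_i$ gives a closed oriented arithmetic hyperbolic $3$-manifold $M_i$. Its holonomy $\rho_i$ takes values in $SL_2(\Qb)$ and has traces in $F_i$. By Agol's theorem \cite{Ag}, after passing to a finite cover we may assume that $M_i$ fibres over $S^1$ with connected fibres. The induced conformal structures make it a smooth family of compact Riemann surfaces.

The number $\Vol_3(\rho_i/M_i)[M_i]$ is a nonzero multiple of the hyperbolic volume. This proves the last assertion. Let $x_i\in H_3(SL(\Qb),\Q)=K_3(\Qb)\otimes\Q$ be the image of $[M_i]$. A conjugate $\rho_i^\sigma$ is isomorphic to $\rho_i$ if $\sigma$ fixes $F_i$, and to $\rho_i^\dagger$ otherwise. So $\sigma\mapsto\mathrm{Im}\,\hc_2(\sigma x_i)$ is a nonzero multiple of the quadratic character of $F_i$. The $x_i$ are therefore linearly independent.

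Take $X=\prod M_i$ and $\rho=\bigoplus\rho_i$. The fundamental class maps to the product $x_1\cdots x_q$, which is nonzero by (a).
\end{proof}

The next examples are of the kind used by Eckmann and Mislin \cite{EM}.

\begin{proposition}
Let $F\subset\C$ be finitely generated and let $p\geq2$. There is a smooth projective variety with a flat bundle whose monodromy has traces in $F$, such that $\hc_p$ and the $p$-th Deligne Chern class both have order exactly $w_p(F)$.
\end{proposition}
\begin{proof}
Let $m$ be a prime power exactly dividing $w_p(F)$. The group $H=\Gal(F(\mu_m)/F)\subset(\Z/m)^\times$ has exponent dividing $p$. We construct a group $\Gamma_m$ of order $m$, with a representation $\rho_m$ of rank $p$ which has traces in $F$ and acts freely on the unit sphere.

If $|H|$ divides $p$, let $\Gamma_m$ be cyclic. Take $p/|H|$ copies of the sum of the $H$-conjugates of a faithful character.

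Otherwise $H$ is not cyclic. Then $m$ is a power of $2$, $m\geq8$, the group $H$ contains $\{\pm1,\pm1+m/2\}$, and $|H|/2$ divides $p$. Let $\Gamma_m$ be the generalized quaternion group. Its faithful irreducible representations have rank $2$, act freely on the sphere, and are indexed by $(\Z/\frac m2)^\times/\{\pm1\}$. An $H$-orbit has $|H|/4$ elements, so its sum has rank $|H|/2$. Take $2p/|H|$ copies of this sum.

In both cases the Gysin sequence of the free action on $S^{2p-1}$ shows that the Euler class $c_p(\rho_m)$ generates $H^{2p}(\Gamma_m,\Z)\cong\Z/m$. Put $\Gamma=\prod\Gamma_m$ and $\rho=\bigoplus\rho_m$. Restricting to the factors, we see that the order of $c_p(\rho)$ is a multiple of $w_p(F)$.

The Godeaux-Serre construction gives a smooth projective $X$ with fundamental group $\Gamma$ for which $H^{2p}(\Gamma,\Z)\to H^{2p}(X,\Z)$ is injective \cite[Proposition 6.6]{AH}. Both classes in the statement map to $\pm c_p(\rho)$, and both are killed by $w_p(F)$ by Theorem \ref{main}.
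\end{proof}

The best range in Theorem \ref{main} for $q\geq2$ remains to be found. We know no example in which $\hc_p$ has infinite order and $2p-1>q+2$. It would also be interesting to replace the fibration by a foliation of codimension $q$ with K\"ahler leaves. The arithmetic part of the proof would be unchanged, but both the harmonic metrics and the rigidity argument would need new ideas.

\end{document}
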